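\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\lcm}{lcm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{IntroTheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Simple facets and squarefree powers]{Simple facets and squarefree powers of simplicial forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amalore Nambi, Navarra, Qureshi and Veer proved that a squarefree power of the facet ideal of a pure simplicial forest has linear quotients as soon as it is linearly related, and described these powers by two combinatorial conditions. We give a shorter proof of their theorem. It is a single induction, the same for all powers, based on a facet whose neighbours in the intersection graph have nested neighbourhoods. Every fact about simplicial forests that we use is derived from the definition.
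\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta$ be a simplicial complex on a finite set $V$, and let $I(\Delta)$ be its facet ideal in the polynomial ring $S=K[x_v:v\in V]$ over a field $K$. The squarefree monomials of $I(\Delta)^p$ generate the {\em $p$-th squarefree power} $I(\Delta)^{[p]}$. Its minimal generators come from the sets of $p$ pairwise disjoint facets, so it vanishes once $p$ exceeds the matching number $\nu(\Delta)$.

Suppose that $\Delta$ is a pure simplicial forest in the sense of Faridi~\cite{Faridi}. When does $I(\Delta)^{[p]}$ have a linear resolution? Zheng~\cite{Zheng} gave the answer for $p=1$, and Erey and Hibi~\cite{EH} gave it for graphs. Kamberi, Navarra and Qureshi~\cite{KNQ} showed that in positive dimension $p$ must be at least the restricted matching number $\nu_0(\Delta)$, and that $\nu_0(\Delta)\geq\nu(\Delta)-1$. The general case was recently settled by Amalore Nambi, Navarra, Qureshi and Veer \cite[Theorem~4.9]{ANQV}. The purpose of this note is to give a simpler proof of their result.

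\begin{IntroTheorem}[Theorem~\ref{thm:main}]\label{intro:main}
For a pure simplicial forest $\Delta$ of dimension $d\geq1$ and an integer $1\leq p\leq\nu(\Delta)$, the following statements are equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] $I(\Delta)^{[p]}$ has linear quotients;
\item[\textnormal{(b)}] $I(\Delta)^{[p]}$ has a linear resolution;
\item[\textnormal{(c)}] $I(\Delta)^{[p]}$ is linearly related;
\item[\textnormal{(d)}] conditions \textnormal{(C1)$_p$} and \textnormal{(C2)$_p$} of Definition~\ref{def:conditions} hold for $\Delta$.
\end{enumerate}
They imply $\nu(\Delta)-1\leq\nu_0(\Delta)\leq p$.
\end{IntroTheorem}

The main implication is (d)$\Rightarrow$(a). Its proof in~\cite{ANQV}, the only earlier proof we know of, first establishes (d)$\Rightarrow$(c) and uses~\cite{KNQ} to reduce to the two cases $p=\nu(\Delta)$ and $p=\nu(\Delta)-1$. The second case needs a special kind of good leaf, called an end leaf, whose existence and properties take most of \cite[Section~4]{ANQV}. The matchings are then sorted by their traces on the leaf, and the conditions are verified again for an auxiliary forest attached to each trace.

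We choose the facet differently. Let $N[H]$ be the set of facets that meet a facet $H$. Every nonempty forest has a facet $F$ and a vertex $c\in F$ such that the facets $H$ meeting $F$ all contain $c$ and their sets $N[H]$ are nested. We sort the matchings by their facet $H$ through $c$, in increasing order of $N[H]$. Replacing $H$ by an earlier facet then always gives a matching. Moreover, all blocks are ordered by induction from the single forest $\Delta_{V\setminus F}$. End leaves, auxiliary forests and the two cases for $p$ are no longer needed, and both (d)$\Rightarrow$(c) and the bounds of~\cite{KNQ} become consequences.

Several ingredients are not new. In graph-theoretic language, $F$ is a simple vertex, in the sense of Farber~\cite{Farber}, of the intersection graph of the facets. The existence of such a vertex is known from the theory of strongly chordal graphs and totally balanced hypergraphs; see~\cite{Farber,Lubiw,BDCV}. We deduce it from the nest point theorem of Brouwer and Kolen~\cite{BK}, which we prove along the lines of Brault-Baron~\cite{BB}. Nest points also appear in the work of Namiq~\cite{Namiq} on ordinary powers of facet ideals of forests. From~\cite{ANQV} we keep the plan of ordering the matchings in blocks, the treatment of the last block, and the outline of the proof of (c)$\Rightarrow$(d). Further points of contact are indicated where they occur. These references are given for credit: the only results used without proof are the general facts on monomial ideals in Theorem~\ref{thm:standard}.

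Section~\ref{sec:prelim} fixes the notation and proves two lemmas on chains and matchings. In Section~\ref{sec:necessity} we show that the two conditions are necessary. In Section~\ref{sec:LQ} we find the facet $F$ and construct the linear quotient order.

\section{Simplicial forests, proper chains, and matchings}\label{sec:prelim}

Our notation follows~\cite{ANQV}. A {\em subcollection} of $\Delta$ is a complex $\langle F_1,\ldots,F_m\rangle$ generated by some facets of $\Delta$. For $W\subseteq V$, the subcollection generated by the facets contained in $W$ is denoted by $\Delta_W$. A facet $L$ is a {\em leaf} if there is no other facet, or if some facet $J\neq L$, a {\em joint} of $L$, contains $L\cap H$ for all facets $H\neq L$. In the second case $L\setminus J$ is nonempty, and its vertices lie in no facet other than $L$. A {\em simplicial forest} is a complex all of whose nonempty subcollections have a leaf.

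From now on $\Delta$ is a simplicial forest on $V$ whose facets all have $d+1$ vertices, where $d\geq1$. A {\em proper chain} is a sequence of facets in which any two consecutive ones have exactly $d$ common vertices. A set of facets is {\em connected in codimension one} if any two of its members are joined by a proper chain within the set.

Part (b) of the first lemma uses the ridge graph of \cite[Lemma~4.4]{ANQV}.

\begin{Lemma}\label{lem:chains}
Let $H,H'$ be facets of $\Delta$.
\begin{enumerate}
\item[\textnormal{(a)}] Every facet $G\subseteq H\cup H'$ contains $H\cap H'$.
\item[\textnormal{(b)}] If each of two subcollections contains a proper chain from $H$ to $H'$, then some proper chain from $H$ to $H'$ lies in both.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Suppose not. Then $G,H,H'$ are distinct, and any two of them share a vertex outside the third: the relevant sets are $(H\cap H')\setminus G$, $G\setminus H$ and $G\setminus H'$. So $\langle G,H,H'\rangle$ has no leaf, a contradiction.

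(b) Consider the bipartite graph that joins each facet to its $d$-element subsets. A facet on a cycle of this graph is the union of its two neighbours on the cycle, so it is covered by the other facets on the cycle. These facets would generate a subcollection without a leaf. Hence the graph is acyclic. A proper chain from $H$ to $H'$ gives a walk in it, and every such walk visits all nodes of the unique path from $H$ to $H'$. The facets on this path form the required chain.
\end{proof}

A {\em $p$-matching} is a set $\mathcal M$ of $p$ pairwise disjoint facets, and $V_{\mathcal M}$ denotes their union. The empty set is a $0$-matching, and $\nu(\Delta)$ is the largest size of a matching. We say that $\mathcal M$ lies {\em inside} $W$ if $V_{\mathcal M}\subseteq W$, and that it {\em avoids} $W$ if $V_{\mathcal M}\cap W=\emptyset$. Disjoint facets $F,G$ form a {\em gap} if $F\cup G$ contains no third facet. The number $\nu_0(\Delta)$ is the largest size of a matching in which some facet forms a gap with each of the others.

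Two $p$-matchings $\mathcal M,\mathcal N$ are {\em adjacent} if $|V_{\mathcal N}\setminus V_{\mathcal M}|=1$. This relation makes the $p$-matchings inside $W$ into a graph $G_p(\Delta;W)$. A {\em slide} is a passage from a matching to another matching that replaces one facet $P$ by a facet $Q$ with $|P\cap Q|=d$. Matchings related by a slide are adjacent. The next lemma shows that, conversely, every path in $G_p(\Delta;W)$ can be refined to a sequence of slides inside $W$. It takes the place of \cite[Proposition~1.2]{KNQ} and \cite[Lemma~2.4]{ANQV}.

\begin{Lemma}\label{lem:slides}
If $\mathcal M,\mathcal N$ are distinct $p$-matchings, then $V_{\mathcal M}\neq V_{\mathcal N}$. If they are adjacent, then they are joined by a sequence of slides inside $V_{\mathcal M}\cup V_{\mathcal N}$.
\end{Lemma}

\begin{proof}
The symmetric difference of $\mathcal M$ and $\mathcal N$ generates a subcollection with a leaf $Q$ and a joint $P$ of $Q$. By symmetry, assume $Q\in\mathcal N$. The vertices of $Q\setminus P$ lie in no facet of $\mathcal M\setminus\mathcal N$ and in no facet of $\mathcal M\cap\mathcal N$. Thus $\emptyset\neq Q\setminus P\subseteq V_{\mathcal N}\setminus V_{\mathcal M}$, which proves the first statement.

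If $\mathcal M,\mathcal N$ are adjacent, it follows that $|P\cap Q|=d\geq1$. So $P\in\mathcal M$, and $\mathcal M'=(\mathcal M\setminus\{P\})\cup\{Q\}$ is a matching obtained from $\mathcal M$ by a slide. It lies inside $V_{\mathcal M}\cup V_{\mathcal N}$, which has only one vertex outside $V_{\mathcal N}$. Hence $\mathcal M'$ is equal or adjacent to $\mathcal N$, and we finish by induction on $|\mathcal M\setminus\mathcal N|$.
\end{proof}

A monomial ideal generated in degree $D$ has a {\em linear resolution} if its $i$-th syzygy module is generated in degree $D+i$ for all $i$. It is {\em linearly related} if this holds for $i=1$. It has {\em linear quotients} with respect to an order $u_1,\ldots,u_m$ of its minimal generators if each $(u_1,\ldots,u_{j-1}):u_j$ is generated by variables.

\begin{Theorem}\label{thm:standard}
Let $I$ be a monomial ideal with minimal monomial generators $u_1,\ldots,u_m$, all of degree $D$.
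\begin{enumerate}
\item[\textnormal{(a)}] $I$ has linear quotients in this order if and only if, for all $i<j$, there is $k<j$ such that $u_k/\gcd(u_k,u_j)$ is a variable dividing $u_i/\gcd(u_i,u_j)$. In that case $I$ has a linear resolution \textnormal{\cite[Lemma~8.2.3, Proposition~8.2.1]{HH}}.
\item[\textnormal{(b)}] If $I$ is linearly related, then any $u_i,u_j$ are joined by a sequence of minimal generators dividing $\lcm(u_i,u_j)$ in which consecutive terms have a least common multiple of degree $D+1$ \textnormal{\cite[Corollary~2.2]{BHZ}}.
\end{enumerate}
\end{Theorem}

By Lemma~\ref{lem:slides}, the map $\mathcal M\mapsto\prod_{v\in V_{\mathcal M}}x_v$ is a bijection from the $p$-matchings to the minimal generators of $I(\Delta)^{[p]}$. So if this ideal is linearly related, then
\begin{equation}\label{eq:linrel}
G_p(\Delta;V_{\mathcal M}\cup V_{\mathcal N})\text{ contains a path from $\mathcal M$ to $\mathcal N$}
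\end{equation}
for all $p$-matchings $\mathcal M,\mathcal N$. Call a total order on the $p$-matchings a {\em linear quotient order} if
\begin{equation}\label{eq:lq}
\text{for all $\mathcal M<\mathcal N$, some $\mathcal N'<\mathcal N$ inside $V_{\mathcal M}\cup V_{\mathcal N}$ is adjacent to $\mathcal N$.}
\end{equation}
Such an order exists exactly when $I(\Delta)^{[p]}$ has linear quotients.

\section{From linear relations to the two conditions}\label{sec:necessity}

We recall the conditions of \cite[Definition~3.1]{ANQV}.

\begin{Definition}\label{def:conditions}
For $p\geq1$, consider the following properties of $\Delta$.
\begin{enumerate}
\item[\textnormal{(C1)$_p$}] If two facets $F,G$ intersect and some $(p-1)$-matching avoids $F\cup G$, then $\Delta_{F\cup G}$ contains a proper chain from $F$ to $G$.
\item[\textnormal{(C2)$_p$}] If $\mathcal L$ is a $(p+1)$-matching and $E,E'\in\mathcal L$, then $G_p(\Delta;V_{\mathcal L})$ contains a path from $\mathcal L\setminus\{E\}$ to $\mathcal L\setminus\{E'\}$.
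\end{enumerate}
\end{Definition}

In~\cite{ANQV}, condition (C1)$_p$ is stated in contrapositive form: if $0<|F\cap G|<d$ and there is no such chain, then $\nu(\Delta_{V\setminus(F\cup G)})<p-1$. The two forms agree, because the chain trivially exists when $|F\cap G|\geq d$.

The following statement is \cite[Lemma~2.5]{ANQV}. We prove it by a variant of the original argument.

\begin{Lemma}\label{lem:one-facet}
Let $F,G$ be distinct intersecting facets, and let $\mathcal A$ be a $(p-1)$-matching avoiding $F\cup G$. Then every $p$-matching $\mathcal M$ inside $V_{\mathcal A}\cup F\cup G$ has exactly one facet contained in $F\cup G$.
\end{Lemma}

\begin{proof}
There is at most one, as $|F\cup G|<2(d+1)$. Suppose that there is none. The families $\mathcal M\setminus\mathcal A$ and $(\mathcal A\setminus\mathcal M)\cup\{F\cup G\}$ each consist of $k$ pairwise disjoint sets, for the same $k\geq1$. Every set of the first family is covered by the sets of the second and is contained in none of them, so it meets at least two. The intersection graph of these $2k$ sets is therefore bipartite with at least $2k$ edges, and so it has a cycle. A shortest cycle has length at least four, and two of its sets meet only if they are consecutive.

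If $F\cup G$ occurs on this cycle and one of $F,G$ meets both of its neighbours, replace it by that facet. If it occurs and neither does, replace it by the two facets $F,G$ in the appropriate order. In all cases we have a cycle of at least four facets in which each facet meets exactly two others, and these two are disjoint. None of these facets has a joint among them, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:necessity}
If $I(\Delta)^{[p]}$ is linearly related, then \textnormal{(C1)$_p$} and \textnormal{(C2)$_p$} hold.
\end{Proposition}

\begin{proof}
Condition (C2)$_p$ is contained in~\eqref{eq:linrel}. For (C1)$_p$, let $F,G,\mathcal A$ be as in Lemma~\ref{lem:one-facet}. By~\eqref{eq:linrel} and Lemma~\ref{lem:slides}, a sequence of slides inside $V_{\mathcal A}\cup F\cup G$ leads from $\mathcal A\cup\{F\}$ to $\mathcal A\cup\{G\}$. Each matching on the way has exactly one facet contained in $F\cup G$. When this facet changes, it is the one being slid. Its successive values thus form a proper chain from $F$ to $G$ in $\Delta_{F\cup G}$.
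\end{proof}

\section{From the two conditions to linear quotients}\label{sec:LQ}

\subsection{Nest points and simple facets}

A {\em nest point} of a set $U\subseteq V$ is a vertex $c\in U$ such that the traces $H\cap U$ of the facets $H$ containing $c$ are totally ordered by inclusion. The next lemma is classical~\cite{BK}. For completeness we include a proof, modelled on~\cite{BB}.

\begin{Lemma}\label{lem:nest}
Every nonempty set $U\subseteq V$ has a nest point.
\end{Lemma}

\begin{proof}
First, a forest with at least two facets has two leaves. This is clear for two facets. If there are more, remove a leaf $L$ with joint $J$. By induction the remaining forest has a leaf $L'\neq J$, and $L'$ is a leaf of the whole forest because $L'\cap L\subseteq L'\cap J$.

The lemma is trivial if all facets contain $U$. So it suffices to show, by induction on $|U|$ for all forests at once, that $U$ has a nest point outside any given facet $E\not\supseteq U$. Facets containing $U$ do not affect this claim, and we delete them. For each maximal trace on $U$ choose one facet with that trace, and let $\Sigma$ be the subcollection they generate. Replacing $E$ by a facet whose trace contains $E\cap U$, we may assume that $E$ is a facet of $\Sigma$.

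If $E$ is the only facet of $\Sigma$, then any $c\in U\setminus E$ lies in no facet and is a nest point. Otherwise $\Sigma$ has a leaf $L\neq E$, with a joint $J$. The set $U'=L\cap U$ is smaller than $U$ and is not contained in $J$, so it has a nest point $c\notin J$. The only facet of $\Sigma$ containing $c$ is $L$. Hence $c\notin E$, and $H\cap U=H\cap U'$ for every facet $H$ containing $c$. So $c$ is a nest point of $U$.
\end{proof}

Recall that $N[H]$ is the set of facets that meet $H$, including $H$ itself.

\begin{Definition}\label{def:simple}
A facet $F$ is {\em simple}, with {\em centre} $c\in F$, if
\begin{enumerate}
\item[\textnormal{(S1)}] every facet meeting $F$ contains $c$;
\item[\textnormal{(S2)}] the sets $N[H]$, for the facets $H$ containing $c$, are totally ordered by inclusion.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lem:simple}
Suppose that $\Delta$ has at least one facet.
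\begin{enumerate}
\item[\textnormal{(a)}] $\Delta$ has a simple facet.
\item[\textnormal{(b)}] If $F$ is simple and a matching $\mathcal L$ avoids $F$, then at most one facet of $\mathcal L$ fails to form a gap with $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $U$ be a minimal set that meets every nonempty intersection of two facets, not necessarily distinct, and let $c$ be a nest point of $U$. For each facet $H$, the set $N[H]$ consists of the facets that meet $H\cap U$. This gives (S2). By minimality of $U$, there are facets $F,F'$ with $F\cap F'\cap U=\{c\}$. Their traces on $U$ are comparable, so we may assume $F\cap U=\{c\}$. This gives (S1).

(b) If $P\in\mathcal L$ does not form a gap with $F$, then a third facet $H\subseteq F\cup P$ meets both $F$ and $P$. Thus $c\in H$ and $N[H]\cap\mathcal L=\{P\}$. By (S2), this can happen for only one $P$.
\end{proof}

\subsection{The order and the main result}

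Fix a simple facet $F$ with centre $c$, and put $\Gamma=\Delta_{V\setminus F}$. By (S1), the facets of $\Gamma$ are exactly the facets that do not contain $c$. So a matching of $\Delta$ consists of a matching of $\Gamma$ and at most one facet through $c$. The next two lemmas deal with these two parts. The first is the counterpart of \cite[Lemma~4.8(iii)]{ANQV} and uses the same projection.

\begin{Lemma}\label{lem:inherit}
If $\Delta$ satisfies \textnormal{(C1)$_p$} and \textnormal{(C2)$_p$}, then so does $\Gamma$. If moreover $p\geq2$, then $\Gamma$ satisfies \textnormal{(C1)$_{p-1}$} and \textnormal{(C2)$_{p-1}$}.
\end{Lemma}

\begin{proof}
We have $\Gamma_W=\Delta_W$ for all $W\subseteq V\setminus F$. This gives the first statement. It also gives (C1)$_{p-1}$, since $F$ can be added to any $(p-2)$-matching of $\Gamma$.

For (C2)$_{p-1}$, let $\mathcal L$ be a $p$-matching of $\Gamma$ and let $E,E'\in\mathcal L$. Apply (C2)$_p$ to $\mathcal L\cup\{F\}$. By Lemma~\ref{lem:slides}, we get a sequence of slides inside $V_{\mathcal L}\cup F$ from $(\mathcal L\setminus\{E\})\cup\{F\}$ to $(\mathcal L\setminus\{E'\})\cup\{F\}$. A term of this sequence that avoids $c$ lies inside $V_{\mathcal L}$, so it equals $\mathcal L$ by the same lemma. From every other term $\mathcal N$ delete the facet through $c$. This gives a vertex $\overline{\mathcal N}$ of $G_{p-1}(\Gamma;V_{\mathcal L})$.

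Two consecutive terms different from $\mathcal L$ have images that are equal or related by a slide. A term $\mathcal N$ next to $\mathcal L$ arises from $\mathcal L$ by sliding some $P\in\mathcal L$ to a facet $H\subseteq F\cup P$ that meets both $P$ and $F$. Then $\overline{\mathcal N}=\mathcal L\setminus\{P\}$, and $P$ does not form a gap with $F$. By Lemma~\ref{lem:simple}(b), all terms next to $\mathcal L$ therefore have the same image. Hence the images form a walk from $\mathcal L\setminus\{E\}$ to $\mathcal L\setminus\{E'\}$.
\end{proof}

\begin{Lemma}\label{lem:star}
Assume \textnormal{(C1)$_p$}, and let $\mathcal T$ be the set of facets that contain $c$ and belong to some $p$-matching. Then $\mathcal T$ can be listed as $H_1,\ldots,H_m$ so that
\begin{enumerate}
\item[\textnormal{(i)}] $N[H_1]\subseteq\cdots\subseteq N[H_m]$;
\item[\textnormal{(ii)}] for all $i<j$ there is $k<j$ with $|H_k\cap H_j|=d$ and $H_k\subseteq H_i\cup H_j$.
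\end{enumerate}
\end{Lemma}

\begin{proof}
Let $H,H'\in\mathcal T$ with $N[H]\subseteq N[H']$. Some $(p-1)$-matching $\mathcal R$ avoids $H'$, and then it avoids $H$ as well. By (C1)$_p$, there is a proper chain from $H$ to $H'$ in $\Delta_{H\cup H'}$. Each facet $G$ of this chain contains $c$, by Lemma~\ref{lem:chains}(a), and is disjoint from $V_{\mathcal R}$. So $G\in\mathcal T$, and $N[G]\subseteq N[H]\cup N[H']=N[H']$.

It follows that each of the sets $\{G\in\mathcal T:N[G]\subseteq N[H']\}$, with $H'\in\mathcal T$, is connected in codimension one. By (S2) these sets are nested. Start with a facet of the smallest one and exhaust them in turn, always adding a facet that shares $d$ vertices with one already listed. The resulting list satisfies (i), and each initial segment is connected in codimension one.

For $i<j$, both $\langle H_1,\ldots,H_j\rangle$ and $\Delta_{H_i\cup H_j}$ now contain a proper chain from $H_j$ to $H_i$. By Lemma~\ref{lem:chains}(b), some such chain lies in both. Its second facet is the $H_k$ required in (ii).
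\end{proof}

\begin{Theorem}\label{thm:main}
Let $\Delta$ be a pure simplicial forest of dimension $d\geq1$. For $1\leq p\leq\nu(\Delta)$, statements \textnormal{(a)--(d)} of Theorem~\ref{intro:main} are equivalent, and they imply $\nu(\Delta)-1\leq\nu_0(\Delta)\leq p$.
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:standard}(a) gives (a)$\Rightarrow$(b), the implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(d) is Proposition~\ref{prop:necessity}.

For (d)$\Rightarrow$(a) we show, by induction on the number of facets, that the $p$-matchings have a linear quotient order for every $p\geq1$ for which (C1)$_p$ and (C2)$_p$ hold. There is nothing to prove if there is no $p$-matching. Otherwise take $F,c,\Gamma$ and $H_1,\ldots,H_m$ as above. By Lemma~\ref{lem:inherit} and induction, we may fix linear quotient orders on the $p$-matchings and on the $(p-1)$-matchings of $\Gamma$. (For $p=1$ there is only one $(p-1)$-matching.)

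Let $\mathcal Q_j$ be the set of $p$-matchings of $\Delta$ that contain $H_j$, and let $\mathcal Q_\infty$ be the set of $p$-matchings of $\Gamma$. These blocks partition the $p$-matchings of $\Delta$, and we arrange them as
\[
\mathcal Q_1<\cdots<\mathcal Q_m<\mathcal Q_\infty.
\]
The block $\mathcal Q_\infty$ is already ordered. We order the matchings $\mathcal N\in\mathcal Q_j$ according to the $(p-1)$-matchings $\mathcal N\setminus\{H_j\}$ of $\Gamma$. To verify~\eqref{eq:lq}, let $\mathcal M<\mathcal N$.

\emph{Both lie in the same block.} For $\mathcal Q_\infty$, property~\eqref{eq:lq} holds by the choice of the order. For $\mathcal Q_j$, apply~\eqref{eq:lq} in $\Gamma$ to $\mathcal M\setminus\{H_j\}<\mathcal N\setminus\{H_j\}$. Both of these avoid $H_j$, and hence so does the resulting $(p-1)$-matching $\mathcal R$. Take $\mathcal N'=\mathcal R\cup\{H_j\}$.

\emph{$\mathcal M\in\mathcal Q_i$ and $\mathcal N\in\mathcal Q_j$, with $i<j\leq m$.} Choose $k<j$ as in Lemma~\ref{lem:star}(ii). Since $N[H_k]\subseteq N[H_j]$, the set $\mathcal N'=(\mathcal N\setminus\{H_j\})\cup\{H_k\}$ is a matching. It belongs to $\mathcal Q_k$, is adjacent to $\mathcal N$, and lies inside $H_i\cup V_{\mathcal N}\subseteq V_{\mathcal M}\cup V_{\mathcal N}$.

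\emph{$\mathcal M\notin\mathcal Q_\infty$ and $\mathcal N\in\mathcal Q_\infty$.} By (C2)$_p$, applied to $\mathcal N\cup\{F\}$, some $p$-matching $\mathcal N'$ inside $V_{\mathcal N}\cup F$ is adjacent to $\mathcal N$. One of its facets meets $F$ and so contains $c$. Hence $\mathcal N'<\mathcal N$ and $V_{\mathcal N'}\setminus V_{\mathcal N}=\{c\}\subseteq V_{\mathcal M}$.

This proves (d)$\Rightarrow$(a), and it remains to check the inequalities. By (S1), a maximum matching has exactly one facet meeting $F$, and we may replace that facet by $F$. By Lemma~\ref{lem:simple}(b), after deleting at most one other facet, $F$ forms a gap with all that remain. So $\nu_0(\Delta)\geq\nu(\Delta)-1$.

Finally, let $\mathcal L$ be any $(p+1)$-matching and let $E\in\mathcal L$. By (C2)$_p$ and Lemma~\ref{lem:slides}, the matching $\mathcal L\setminus\{E\}$ admits a slide inside $V_{\mathcal L}$. It replaces some facet $P$ by a facet contained in $P\cup E$ and different from $P$ and $E$. So $E$ does not form a gap with $P$, and therefore $\nu_0(\Delta)\leq p$.
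\end{proof}

We end with an example that illustrates the order and the role of (S2).

\begin{Example}
Let $\Delta$ be the tree with edges $b_1b_2$, $b_2b_3$ and $a_ib_i$ for $i=1,2,3$. It satisfies (C1)$_2$ and (C2)$_2$. The edge $F=a_1b_1$ is simple with centre $b_1$. Here $H_1=a_1b_1$ and $H_2=b_1b_2$, and one order produced by the proof is
\[
a_1b_1\cdot a_2b_2,\quad a_1b_1\cdot b_2b_3,\quad a_1b_1\cdot a_3b_3,\quad b_1b_2\cdot a_3b_3,\quad a_2b_2\cdot a_3b_3.
\]
The leaf $a_2b_2$ with the vertex $b_2$ satisfies (S1) but not (S2), and Lemma~\ref{lem:inherit} fails for it. Indeed, deleting $a_2$ and $b_2$ leaves two disjoint edges, which violate (C2)$_1$.
\end{Example}

\end{document}
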